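\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem*}{Main Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\PAp}{\mathrm{PA}^{+}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Sfour}{\mathrm{S4}}
\newcommand{\Sfive}{\mathrm{S5}}

\title[Potentialism without the universal algorithm]{The modal logic of arithmetic potentialism without the universal algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I give a short proof of Hamkins's theorem on the modal logic of end-extensions of models of arithmetic. The theorem says that every model validates exactly $\Sfour$ when a parameter is allowed, that its validities for sentences lie between $\Sfour$ and $\Sfive$, and that both extremes occur. The original proof rests on Woodin's universal algorithm, a process in stages that refers to its own final state. The present proof needs only Kripke's diagonal program of 1962, which searches for one proof and halts. The program is run separately on each theory in a tower of iterated consistency statements. The argument covers every model of every consistent c.e.\ extension of $\PA$.
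\end{abstract}

\maketitle

\section{Introduction}

Arithmetic potentialism regards the natural numbers as an unfinished totality, to which more can always be added. In the model-theoretic framework of Hamkins and Linnebo~\cite{HL22}, one can make this precise by taking the models of arithmetic as possible worlds and calling a statement possible when it holds in an end-extension. Shavrukov had shown that the modal principles valid for sentences in all models at once are those of $\Sfour$ (see~\cite[theorem~16]{Vis98}). Hamkins~\cite{Ham18} studied the validities of the individual models, and proved that with a single parameter each of them already validates only $\Sfour$.

The difficulty in such a result is to show that the possible futures of a model branch in every finite pattern. Hamkins obtains this from the universal algorithm of Woodin~\cite{Woo11}, a program whose finite output can be prolonged in any prescribed way in an end-extension. The simplest construction of it known to me, found independently by Shavrukov and Hamkins, proceeds in stages. At each stage it searches for a proof about what its own \emph{last} stage will be, and it must use fewer axioms every time. This method goes back to Berarducci~\cite{Ber90} and Japaridze~\cite{Jap94}, and it also underlies the later refinements of Woodin's theorem~\cite{BE17,Bla26}.

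There is a much older and simpler program, due to Kripke~\cite{Kri62}: given a theory, search for a proof that your output is not $v$, and then output $v$. If the theory is consistent, any output is possible. This appears too weak for the modal analysis, because it offers only one choice, and offers it only in models that believe the theory consistent. My point is that both limitations vanish when the program is run on each of the theories
$$T_k\;=\;(\text{the axioms enumerated by stage }k)\;+\;\{\,\Con(T_j)\mid j<k\,\}.$$
Every nonstandard model believes that some nonstandard $T_k$ is consistent. To exercise the choice offered by $T_k$, we pass to a model of $T_k$, and there $T_{k-1}$ is still consistent and offers the next choice. Since $k$ is nonstandard, the choices never run out. The rest of the article turns this observation into a proof.

\section{End-extensions as a potentialist system}

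Fix a consistent c.e.\ theory $\PAp$ extending $\PA$ in the language of arithmetic. A \emph{model of arithmetic} is a model of $\PAp$, of any cardinality. An \emph{end-extension} of $M$ is a model of arithmetic having $M$ as an initial segment, where $M$ itself is allowed, and the class of these is the \emph{cone} of $M$. We put $M\models\Diamond\psi$ when $\psi$ holds somewhere in the cone of $M$, and $\Box$ abbreviates $\neg\Diamond\neg$.

Let $\La$ be the set of arithmetic sentences, and let $\La(u)$ and $\La(M)$ be the sets of arithmetic assertions allowing, respectively, the one parameter $u$ and arbitrary parameters from $M$. For any of these sets $\Gamma$, let $\Val(M,\Gamma)$ consist of the propositional modal formulas $\varphi(p_0,\ldots,p_n)$ such that $M\models\varphi(\psi_0,\ldots,\psi_n)$ for all $\psi_0,\ldots,\psi_n\in\Gamma$. Enlarging $\Gamma$ can only shrink this set. The following theorem is proved in section~\ref{S.validities}.

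\begin{maintheorem*}[Hamkins~\cite{Ham18}]\leavevmode
\begin{enumerate}
\item Every $M\models\PAp$ has an element $u$ such that
$$\Val(M,\La(M))=\Val(M,\La(u))=\Sfour.$$
\item Every $M\models\PAp$ satisfies $\Sfour\subseteq\Val(M,\La)\subseteq\Sfive$.
\item Some $M\models\PAp$ has $\Val(M,\La)=\Sfour$, and some has $\Val(M,\La)=\Sfive$.
\end{enumerate}
\end{maintheorem*}

Apart from routine arithmetization and model theory, the proof quotes three classical results, stated below as theorems~\ref{T.reflection}, \ref{T.ACT} and~\ref{T.FMP}. The original proof uses all three as well. Nothing proved in~\cite{Ham18} is assumed.

\section{Building end-extensions}

A \emph{theory} is identified with a program enumerating its axioms, and it always tacitly includes the finite base theory $\PA^-$. A finite theory is given by the program that simply lists it. Thus $\Con(S)$ is a $\Pi_1$ formula in the variable $S$, meaningful also for the nonstandard theories of a model. Let $\PAp_k$ be the finite part of $\PAp$ enumerated in $k$ steps. If $k$ is nonstandard, it contains every actual axiom of $\PAp$.

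I use freely that $\Sigma_1$ assertions, such as the assertion that a computation halts with a given output, persist to end-extensions. I also use provable $\Sigma_1$-completeness: if a $\Sigma_1$ assertion holds in $M\models\PA$, then according to $M$ every theory proves it, with numerals written for the parameters.

\begin{theorem}[Reflection; Mostowski~\cite{Mos52}]\label{T.reflection}
For every standard finite set $F$ of arithmetic sentences, $\PA+F$ proves $\Con(F)$.
\end{theorem}

\begin{theorem}[Arithmetized completeness; see~{\cite[chapter~13]{Kay91}}]\label{T.ACT}
Suppose that $M\models\PA$ and that the theory $S\in M$ is consistent in $M$. Then $M$ is an initial segment of a structure $N$ such that, for every standard formula $\psi$ and all $\vec b\in M$, if $M$ believes that $S$ proves $\psi(\vec b\,)$, then $N\models\psi(\vec b\,)$.
\end{theorem}

Here $N$ is the Henkin model of $S$ built inside $M$, with each $b\in M$ identified with the value of its numeral. If $S$ contains every actual axiom of $\PAp$, then $N\models\PAp$, so $N$ is an end-extension in our sense.

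The next lemma is a form of the Orey--H\'ajek characterization, as in~\cite[lemma~2]{Ham18}. It is needed only for the model of $\Sfive$ in theorem~\ref{T.S5}.

\begin{lemma}\label{L.possible}
If $M\models\PAp$ is nonstandard and $\sigma$ is an arithmetic sentence, then $M\models\Diamond\sigma$ if and only if $M\models\Con(\PAp_k+\sigma)$ for every standard $k$.
\end{lemma}

\begin{proof}
An end-extension satisfying $\sigma$ satisfies these consistency statements by theorem~\ref{T.reflection}, and they pass down to $M$ because they are $\Pi_1$. Conversely, if they all hold in $M$, then by overspill $M\models\Con(\PAp_k+\sigma)$ for some nonstandard $k$, and theorem~\ref{T.ACT} applies.
\end{proof}

\section{Kripke's program and a tower of theories}\label{S.tower}

The two ingredients of this section are old. The first is the diagonal argument behind Kripke's flexible formulas~\cite{Kri62}. Blanck and Enayat~\cite[corollary~4.3]{BE17} combined it with arithmetized completeness to obtain end-extensions of the models of $\Con(\PAp)$. The second is a sequence of finite fragments, each proving the consistency of its predecessors. Such sequences are familiar, for example, from the study of Feferman's provability predicate~\cite{Sha94}. What I have not seen elsewhere is their combination in lemma~\ref{L.tower}, which takes the place of the universal algorithm.

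\begin{lemma}[Kripke]\label{L.Kripke}
There is a program $f$ such that the following hold in every $M\models\PA$, for every theory $S\in M$.
\begin{enumerate}
\item If $S$ is consistent, then $f(S)$ is undefined.
\item If $f(S)$ is undefined, then $S+\text{``$f(S)=v$''}$ is consistent for every $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here ``$f(S)=v$'' is the $\Sigma_1$ statement that $f$ halts on input $S$ with output $v$. By the recursion theorem, let $f$ be the program that on input $S$ searches for a proof from $S$ of a sentence of the form $\neg$``$f(S)=v$'', and outputs the $v$ of the first one it finds. Now argue in $M$. If $f(S)=v$, then $S$ proves this by $\Sigma_1$-completeness and also proves its negation, so $S$ is inconsistent. If $f(S)$ is undefined, then the search never succeeds, which is what (2) asserts.
\end{proof}

There is no other self-reference in this article. Define the finite theories $T_k$ by primitive recursion on $k$, and apply $f$ to each of them:
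$$T_k=\PAp_k+\{\,\Con(T_j)\mid j<k\,\},\qquad\qquad a_k=f(T_k).$$
So $k\mapsto a_k$ is a partial computable function, which can be evaluated in any model of arithmetic.

\begin{lemma}[Tower lemma]\label{L.tower}
Let $M\models\PAp$.
\begin{enumerate}
\item If $k$ is standard, then $a_k$ is undefined in $M$.
\item If $k\in M$ is nonstandard and $a_k$ is undefined in $M$, then for every $v\in M$ there is an end-extension of $M$ in which $a_k=v$, while $a_j$ is undefined for all $j<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction on standard $k$, every axiom of $T_k$ is a theorem of $\PAp$, and hence so is $\Con(T_k)$, by theorem~\ref{T.reflection}. Now apply lemma~\ref{L.Kripke}(1).

(2) By lemma~\ref{L.Kripke}(2), the theory $T_k+\text{``$f(T_k)=v$''}$ is consistent in $M$. Let $N$ be the structure given by theorem~\ref{T.ACT}. Since $k$ is nonstandard, $N\models\PAp$. The two models have the same numbers $j\leq k$ and compute the same theories $T_j$ from them. So $N$ satisfies $a_k=v$, and it satisfies $\Con(T_j)$ for every $j<k$. By lemma~\ref{L.Kripke}(1) in $N$, each such $a_j$ is undefined there.
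\end{proof}

Values that are already defined persist to end-extensions. So if we read downward from some $u$ as far as the first undefined value $a_k$, the lemma appends exactly one entry, of our choosing:
$$\begin{array}{r|cccccc}
 & u & u-1 & \cdots & k+1 & k & k-1\\ \hline
M & a_u & a_{u-1} & \cdots & a_{k+1} & \text{undefined} & \text{undefined}\\
N & a_u & a_{u-1} & \cdots & a_{k+1} & v & \text{undefined}
\end{array}$$

\section{Some modal preliminaries}

A \emph{frame} here is a nonempty finite set $W$ with a reflexive transitive relation $\sqsubseteq$. It is a \emph{cluster} if $w\sqsubseteq w'$ for all $w,w'\in W$.

\begin{theorem}[Finite model property; see~\cite{BRV01}]\label{T.FMP}
A modal formula belongs to $\Sfour$ if and only if it is true at every node of every frame, under every valuation. The same holds for $\Sfive$ with clusters in place of frames.
\end{theorem}

Counterexamples are transferred from frames to models by bounded morphisms, which I call labelings, following~\cite{HLL15}. A \emph{labeling} over $M$ is a map $\ell$ from the cone of $M$ to a frame $W$ such that, for every $N$ in the cone,
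\begin{equation}
\{\,\ell(N')\mid N'\text{ end-extends }N\,\}\;=\;\{\,w\in W\mid \ell(N)\sqsubseteq w\,\}.\tag{$*$}
\end{equation}
It is \emph{definable in} $\Gamma$ if each condition $\ell(N)=w$ is expressed throughout the cone by an assertion of $\Gamma$.

\begin{lemma}\label{L.transfer}
Let $\ell$ be a labeling over $M$, and fix a valuation on its frame.
\begin{enumerate}
\item Suppose that each $\psi_i$ holds in exactly those $N$ in the cone for which $p_i$ is true at $\ell(N)$. Then for every modal formula $\varphi$ and every $N$ in the cone, $N\models\varphi(\psi_0,\ldots,\psi_n)$ if and only if $\varphi$ is true at $\ell(N)$.
\item If $\ell$ is definable in $\Gamma$ and $\varphi$ is false at $\ell(M)$, then $\varphi\notin\Val(M,\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows by induction on $\varphi$, the step for $\Diamond$ being $(*)$. For (2), let $\psi_i$ be the disjunction of the assertions ``$\ell=w$'' over the nodes $w$ at which $p_i$ is true, and apply (1).
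\end{proof}

\section{The modal validities of a model of arithmetic}\label{S.validities}

The general bounds come first. Two devices in this section are adapted from Hamkins's use of the universal sequence~\cite{Ham18}: labeling a model by the most recent entry of a sequence, and reading the entries as directions for moving through a frame.

\begin{theorem}\label{T.bounds}
For every $M\models\PAp$,
$$\Sfour\;\subseteq\;\Val(M,\La(M))\;\subseteq\;\Val(M,\La)\;\subseteq\;\Sfive.$$
\end{theorem}

\begin{proof}
The first inclusion holds because end-extension is reflexive and transitive, and the second is trivial. For the third, suppose that $\varphi\notin\Sfive$, so that $\varphi$ fails somewhere in a cluster $W=\{0,\ldots,m\}$ under some valuation. Let $\ell(N)=a_k$, where $k$ is least such that $a_k$ is defined in $N$. If there is no such $k$, or if this value exceeds $m$, let $\ell(N)=0$. This map is definable in $\La$.

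Every $N$ has a nonstandard end-extension, namely itself or, if $N=\N$, any nonstandard model of arithmetic. In that extension $a_k$ is undefined for some nonstandard $k$, by lemma~\ref{L.tower}(1) and overspill. Lemma~\ref{L.tower}(2) then provides a further end-extension with any label we like. So $\ell$ is a labeling. By permuting the nodes in the valuation we may assume that $\varphi$ fails at $\ell(M)$, and lemma~\ref{L.transfer} gives $\varphi\notin\Val(M,\La)$.
\end{proof}

Now let $W=\{0,\ldots,m\}$ be an arbitrary frame, and let $u$ be a nonstandard element of a model of arithmetic $N$. Working in $N$, form the possibly empty sequence
$$s_N=\langle a_u,a_{u-1},\ldots,a_{k+1}\rangle,$$
where $k\leq u$ is largest such that $a_k$ is undefined. By lemma~\ref{L.tower}(1), this $k$ exists and is nonstandard. Place a token on node $0$ and read the entries of $s_N$ in order. Whenever the entry is a node of $W$ accessible from the token's position, move the token there, and ignore all other entries. Let $\ell_u(N)$ be the final position of the token.

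Each condition $\ell_u(N)=w$ is expressed by a fixed arithmetic formula in $u$. We always have $0\sqsubseteq\ell_u(N)$, and $\ell_u(N)=0$ if $a_u$ is undefined in $N$.

\begin{lemma}\label{L.walk}
If $u\in M$ is nonstandard, then $\ell_u$ is a labeling over $M$.
\end{lemma}

\begin{proof}
Let $N$ be in the cone of $M$. If $N'$ end-extends $N$, then $s_N$ is an initial segment of $s_{N'}$, so the token's walk in $N'$ passes through $\ell_u(N)$. Every move respects $\sqsubseteq$, and so $\ell_u(N)\sqsubseteq\ell_u(N')$, by transitivity and induction in $N'$.

Conversely, suppose that $\ell_u(N)\sqsubseteq w$. Apply lemma~\ref{L.tower}(2) to $N$, with $v=w$ and with $k$ as in the definition of $s_N$. In the resulting end-extension $N'$, the sequence $s_{N'}$ is $s_N$ followed by the single entry $w$. Hence $\ell_u(N')=w$.
\end{proof}

\begin{theorem}\label{T.parameter}
If $u$ is a nonstandard element of $M\models\PAp$ and $a_u$ is undefined in $M$, then $\Val(M,\La(u))=\Sfour$. Every nonstandard model of arithmetic has such an element.
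\end{theorem}

\begin{proof}
All of $\Sfour$ is valid by theorem~\ref{T.bounds}. If $\varphi\notin\Sfour$, then under some valuation $\varphi$ fails at node $0$ of a frame $\{0,\ldots,m\}$. Since $\ell_u(M)=0$, lemmas~\ref{L.walk} and~\ref{L.transfer} show that $\varphi\notin\Val(M,\La(u))$. The last claim follows from lemma~\ref{L.tower}(1) by overspill.
\end{proof}

In two situations we must manage without a nonstandard parameter, and in each of them $f$ supplies a name for one. The first is the standard model, where $u$ will be a running time.

\begin{theorem}\label{T.standard}
If $\N\models\PAp$, then $\Val(\N,\La)=\Sfour$.
\end{theorem}

\begin{proof}
Let $S$ be the theory $\PAp+\text{``every $a_k$ is undefined''}$. It holds in $\N$ by lemma~\ref{L.tower}(1), so it is consistent, and $f(S)$ is undefined in $\N$. Therefore, if the computation of $f(S)$ halts in a model $N$, its running time $u$ is nonstandard, and it has the same running time in every end-extension of $N$. Given a frame $\{0,\ldots,m\}$, put $\ell(N)=\ell_u(N)$ in this case, and put $\ell(N)=0$ if $f(S)$ is undefined in $N$. This map is definable in $\La$ and has $\ell(\N)=0$. As in theorem~\ref{T.parameter}, it suffices to verify $(*)$.

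If $f(S)$ is defined in $N$, then $(*)$ holds at $N$ by lemma~\ref{L.walk}. Otherwise $\ell(N)=0$, and the inclusion $\subseteq$ holds because every label is accessible from $0$. For the other inclusion, lemma~\ref{L.Kripke}(2) and theorem~\ref{T.ACT} give an end-extension $N'\models S$ of $N$ in which $f(S)$ is defined. Every $a_k$ is undefined in $N'$, so $\ell(N')=0$. By the first case, each $w\sqsupseteq 0$ labels an end-extension of $N'$, and hence of $N$.
\end{proof}

The second is the sharpness of the lower bound when $\PAp$ may be false in $\N$. This time $u$ will be an output.

\begin{theorem}\label{T.S4}
There is $M\models\PAp$ with $\Val(M,\La)=\Sfour$.
\end{theorem}

\begin{proof}
By lemma~\ref{L.Kripke}, applied in $\N$, for each standard $n$ there is a model of $\PAp$ in which $f(\PAp)=n$. By lemma~\ref{L.tower}(1), $a_n$ is undefined there. So by compactness there is $M\models\PAp$ in which $f(\PAp)$ has a nonstandard value $u$ and $a_u$ is undefined. The formula $f(\PAp)=x$ defines $u$ throughout the cone of $M$, and so every assertion of $\La(u)$ is equivalent on the cone to a sentence. Thus $\Val(M,\La)=\Val(M,\La(u))=\Sfour$, by theorem~\ref{T.parameter}.
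\end{proof}

For the sharpness of the upper bound I keep Hamkins's choice of a model with a maximal $\Sigma_1$ theory.

\begin{theorem}\label{T.S5}
There is $M\models\PAp$ with $\Val(M,\La)=\Sfive$.
\end{theorem}

\begin{proof}
Go through the $\Sigma_1$ sentences in order, adding each to $\PAp$ if it is consistent with the theory built so far. Let $M$ be a nonstandard model of the result. Every end-extension of $M$ satisfies the added sentences, and therefore none of the rejected ones. So the models in the cone agree on all $\Sigma_1$ sentences, and by lemma~\ref{L.possible} they agree about which sentences are possible.

Given sentences $\psi_0,\ldots,\psi_n$, let $\ell(N)=\{\,i\mid N\models\psi_i\,\}$, and make the range of $\ell$ on the cone into a cluster $W$. For each $w\in W$, the condition $\ell=w$ is a sentence possible at $M$, and hence possible everywhere in the cone. So $\ell$ is a labeling. Declare $p_i$ true at $w$ when $i\in w$. Every $\varphi(p_0,\ldots,p_n)\in\Sfive$ is true at $\ell(M)$, and so $M\models\varphi(\psi_0,\ldots,\psi_n)$ by lemma~\ref{L.transfer}(1). This shows $\Sfive\subseteq\Val(M,\La)$, and theorem~\ref{T.bounds} gives equality.
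\end{proof}

\begin{proof}[Proof of the main theorem]
Statement (2) is part of theorem~\ref{T.bounds}, which also gives $\Sfour\subseteq\Val(M,\La(M))\subseteq\Val(M,\La(u))$ for every $u\in M$. Statement (1) therefore follows from theorem~\ref{T.parameter} when $M$ is nonstandard, and from theorem~\ref{T.standard}, with $u=0$, when $M=\N$. Statement (3) consists of theorems~\ref{T.S4} and~\ref{T.S5}.
\end{proof}

\section{Concluding remarks}

It is worth locating the work that has been saved. To steer a sequence through end-extensions, one must be able to add a chosen entry and also to prevent anything from being added after it. The universal algorithm secures both by self-reference. For this reason it speaks of its own last stage, which is not a $\Sigma_1$ matter. It then needs a descending rank to guarantee that there is a last stage, and a reflection argument about that stage to keep the rank nonstandard.

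Here the two tasks are separated. Kripke's program adds the entry, and the axiom $\Con(T_{k-1})$ of $T_k$ blocks the next one. The computations of the various $a_k$ never consult one another, so there is no process to analyze. The only cost is the pair of short arguments that name the starting point $u$. On the modal side, the token moves on an arbitrary finite frame, and so there is no need to unravel frames into trees of clusters or to construct independent switches.

Finally, although the proof makes no use of Woodin's theorem, it yields a universal algorithm whenever $\N\models\PAp$. Run $f$ on the theory $S$ of theorem~\ref{T.standard}. If it halts in $u$ steps, compute $a_u,a_{u-1},\ldots$ in turn, printing the finite sequence coded by each. The output is provably finite, and it is empty in $\N$. In any model of arithmetic it can be prolonged by any prescribed finite sequence using lemma~\ref{L.tower}(2), after first passing, if $f(S)$ is undefined, to the extension $N'$ in the proof of theorem~\ref{T.standard}. Kripke's construction is usually described as a weaker forerunner of the universal algorithm, but applied to the right theories it already produces one.

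\begin{thebibliography}{BRV01}

\bibitem[Ber90]{Ber90}
A.~Berarducci, \emph{The interpretability logic of Peano arithmetic}, J. Symbolic Logic \textbf{55} (1990), 1059--1089.

\bibitem[BRV01]{BRV01}
P.~Blackburn, M.~de Rijke and Y.~Venema, \emph{Modal Logic}, Cambridge Tracts in Theoretical Computer Science 53, Cambridge University Press, 2001.

\bibitem[Bla26]{Bla26}
R.~Blanck, \emph{Solution of a problem of Ali Enayat: probing the limits of flexibility}, 2026, arXiv:2612.34944.

\bibitem[BE17]{BE17}
R.~Blanck and A.~Enayat, \emph{Marginalia on a theorem of Woodin}, J. Symbolic Logic \textbf{82} (2017), 359--374.

\bibitem[Ham18]{Ham18}
J.~D. Hamkins, \emph{The modal logic of arithmetic potentialism and the universal algorithm}, 2018, arXiv:1801.04599; Philosophia Mathematica \textbf{34} (2026), 137--182.

\bibitem[HLL15]{HLL15}
J.~D. Hamkins, G.~Leibman and B.~L\"owe, \emph{Structural connections between a forcing class and its modal logic}, Israel J. Math. \textbf{207} (2015), 617--651.

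\bibitem[HL22]{HL22}
J.~D. Hamkins and \O.~Linnebo, \emph{The modal logic of set-theoretic potentialism and the potentialist maximality principles}, Rev. Symbolic Logic \textbf{15} (2022), 1--35.

\bibitem[Jap94]{Jap94}
G.~Japaridze, \emph{A simple proof of arithmetical completeness for $\Pi_1$-conservativity logic}, Notre Dame J. Formal Logic \textbf{35} (1994), 346--354.

\bibitem[Kay91]{Kay91}
R.~Kaye, \emph{Models of Peano Arithmetic}, Oxford Logic Guides 15, Clarendon Press, 1991.

\bibitem[Kri62]{Kri62}
S.~A. Kripke, \emph{``Flexible'' predicates of formal number theory}, Proc. Amer. Math. Soc. \textbf{13} (1962), 647--650.

\bibitem[Mos52]{Mos52}
A.~Mostowski, \emph{On models of axiomatic systems}, Fund. Math. \textbf{39} (1952), 133--158.

\bibitem[Sha94]{Sha94}
V.~Yu. Shavrukov, \emph{A smart child of Peano's}, Notre Dame J. Formal Logic \textbf{35} (1994), 161--185.

\bibitem[Vis98]{Vis98}
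A.~Visser, \emph{An overview of interpretability logic}, in Advances in Modal Logic, vol.~1, CSLI Publications, 1998, 307--359.

\bibitem[Woo11]{Woo11}
W.~H. Woodin, \emph{A potential subtlety concerning the distinction between determinism and nondeterminism}, in Infinity: New Research Frontiers, Cambridge University Press, 2011, 119--129.

\end{thebibliography}

\end{document}
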